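# GENERALIZED WITTEN GENUS AND TOPOLOGICAL MODULAR FORMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer the question of Chen, Han and Zhang on homotopy theoretical refinements of their Witten genus $W_c$ of string$^c$ manifolds. The invariant $2W_c$ is induced by a map of spectra to tmf, while $W_c$ is not. We determine the torsion-free complex oriented tmf-algebras to which $W_c$ itself lifts. We also determine which modular forms occur as values of $W_c$, in every even dimension not congruent to $48$, $96$ or $144$ modulo $192$. In the remaining dimensions we determine them up to index two.

## 1. Introduction

Let $M$ be a closed oriented manifold, and let $\{\pm x_j\}$ be the formal Chern roots of $T_{\mathbf C}M$. Put

$$\Phi(x)=(e^{x/2}-e^{-x/2})\prod_{n=1}^\infty\frac{(1-q^ne^x)(1-q^ne^{-x})}{(1-q^n)^2},\qquad \mathcal W(TM)=\prod_j\frac{x_j}{\Phi(x_j)},$$

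where $q=e^{2\pi\sqrt{-1}\tau}$. The Witten genus [20] is $W(M)=\langle\mathcal W(TM),[M]\rangle$. On string manifolds it takes values in the ring of integral modular forms

$$MF=\mathbf Z[c_4,c_6,\Delta]/(c_4^3-c_6^2-1728\Delta).$$

Ando, Hopkins and Rezk [2] refined it to a ring map $\sigma:MString\to\mathrm{tmf}$. The refinement imposes congruences which modularity alone does not. For instance, $c_6$ and $12\Delta$ are not Witten genera of string manifolds [12]. Devalapurkar [8] proved that every form allowed by tmf does occur.

In [6], Chen, Han and Zhang introduced string$^c$ manifolds and a genus $W_c$ for them, again with values in $MF$. They extended to it the vanishing theorems of Landweber–Stong [11, pp. 87–88] and Chen–Han [5], and they asked for a homotopy theoretical refinement of $W_c$. Duan, Han and Huang [9] later studied string$^c$ structures of all odd levels.

In this paper we answer the question in two steps.

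First, we show that $2W_c$ lifts to tmf and that $W_c$ does not. The two families of dimensions behave differently. In dimension $4k$, $W_c$ lifts to every torsion-free complex oriented tmf-algebra. In dimension $4k+2$, it lifts to no such theory which has height two at the prime $2$.

Second, we study the image. The lift of $2W_c$ confines $W_c$ to the subgroup $\Lambda\subset MF$ with basis

$$\frac{12}{\gcd(12,m)}\,\Delta^m,\qquad c_4^ic_6^j\Delta^m\quad(i,m\ge0,\ j\in\{0,1\},\ i+j>0).\tag{1.1}$$

We prove that every element of $\Lambda$ occurs in dimension $4k+2$. The same holds in dimension $4k$, except possibly when $4k\equiv48,96,144\pmod{192}$. In those dimensions one factor of two remains undecided. Our results do not address Stolz's conjecture [17] on positive Ricci curvature.

The closest earlier work concerns topological Jacobi forms [3, 14]. The two classes in Theorem 3.1 are elementary counterparts of the Jacobi forms $\phi_{-1,1/2}$ and $\phi_{0,3/2}$ which appear there. The main work here is the construction of manifolds. It uses Devalapurkar's theorem, Mathew's description of $\mathrm{tmf}_1(3)$ [15], and a family version of the Landweber–Stong residue argument. The other question raised in [6], on the modularity of the mod 2 Witten genus, is already settled by [2]; see [19].

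Section 2 recalls the genus $W_c$ and the results on tmf that we use. Section 3 treats refinements. Section 4 treats the image.

## 2. Preliminaries

### 2.1. Theta functions and the generalized Witten genus

In terms of the Jacobi theta function, $\Phi(2\pi\sqrt{-1}z)=2\pi\sqrt{-1}\,\theta(z,\tau)/\theta'(0,\tau)$. Thus $\Phi$ has simple zeros exactly on $2\pi\sqrt{-1}(\mathbf Z+\mathbf Z\tau)$, and

$$\Phi(x+2\pi\sqrt{-1})=-\Phi(x),\qquad \Phi(x+2\pi\sqrt{-1}\tau)=-q^{-1/2}e^{-x}\Phi(x).\tag{2.1}$$

Let $M$ be an even dimensional closed spin$^c$ manifold with determinant line bundle $L$, and let $c=c_1(L)$. Define a virtual real bundle

$$V=\begin{cases}L,&\dim M=4k+2,\\ L^2-L,&\dim M=4k.\end{cases}$$

Then $TM-V$ is spin. Its class $\frac{p_1}{2}$ is $\frac{p_1(TM)-c^2}{2}$ in the first case and $\frac{p_1(TM)-3c^2}{2}$ in the second. So $M$ is *string$^c$* in the sense of [6] exactly when $TM-V$ admits a string structure.

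By the Jacobi identity and the duplication formula for $\theta$, the formulas [6, (3.1), (3.2)] become

$$2W_c(M^{4k+2})=\langle\mathcal W(TM)\,\Phi(c),[M]\rangle,\qquad 2W_c(M^{4k})=\Big\langle\mathcal W(TM)\,\frac{\Phi(2c)}{\Phi(c)},[M]\Big\rangle.\tag{2.2}$$

(Our $q$ is the square of the one in [6].) Let $\Theta(\xi)=\bigotimes_{n\ge1}S_{q^n}(\xi_{\mathbf C}-\operatorname{rk}\xi)$, and let $D_c$ be the spin$^c$ Dirac operator. Only one parity of powers of $c$ contributes to (2.2), so in both cases

$$W_c(M)=\operatorname{Ind}\big(D_c\otimes\Theta(TM-V)\big)\in\mathbf Z[[q]].\tag{2.3}$$

### 2.2. String$^c$ bordism

Write $L$ also for the universal line bundle, and consider the Thom spectra

$$P_1=(\mathbf CP^\infty)^{-L},\qquad P_3=(\mathbf CP^\infty)^{L-L^2}.$$

By the Pontryagin–Thom construction, $\pi_{4k}(MString\wedge P_\ell)$ is the bordism group of triples consisting of $M$, $L$ and a string structure on $TM-V$. Here $\dim M=4k+2$ if $\ell=1$, and $\dim M=4k$ if $\ell=3$. Thus $W_c$ is a homomorphism on $\pi_{4k}(MString\wedge P_\ell)$.

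Let $U$ be the Thom class of $P_\ell$ in ordinary cohomology, and let $\beta_j\in H_*(P_\ell)$ be dual to $c^jU$. Rationally,

$$[M]=\sum_jN_j\otimes\beta_j,\qquad N_j\in\pi_*MString\otimes\mathbf Q,\tag{2.4}$$

where $N_j$ has Pontryagin numbers $\langle p_I(TM-V)\,c^j,[M]\rangle$. Only odd $j$ occur for $\ell=1$, and only even $j$ occur for $\ell=3$. Since $\mathcal W(L)=c/\Phi(c)$, formula (2.2) gives

$$2W_c(M)=W(N_1)\quad(\ell=1),\qquad\quad W_c(M)=W(N_0)\quad(\ell=3).\tag{2.5}$$

### 2.3. Topological modular forms

We use the following known results.

**(T1)** [2] There is an $E_\infty$ map $\sigma:MString\to\mathrm{tmf}$ which induces $W$.

**(T2)** [12, Proposition 4.6], [4] The image $I$ of $\pi_*\mathrm{tmf}\to MF$ has the basis

$$\frac{24}{\gcd(24,m)}\Delta^m,\qquad c_4^{i+1}\Delta^m,\qquad 2c_4^ic_6\Delta^m\qquad(i,m\ge0).$$

In particular, $\Lambda=\{f\in MF:2f\in I\}$.

**(T3)** [8] The map $\sigma$ is surjective on homotopy groups. At the prime $2$, there is a map of ring spectra $B\to MString$ such that $\pi_*B\to\pi_*\mathrm{tmf}$ is already surjective, and $H_*(B;\mathbf Z_{(2)})$ is a polynomial ring on generators of degrees $8$ and $12$.

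**(T4)** [13, 15] At the prime $2$, there is an $E_\infty$ tmf-algebra $\mathrm{tmf}_1(3)$ with homotopy ring $\mathbf Z_{(2)}[a_1,a_3]$, where $|a_i|=2i$. Its formal group is that of the curve $y^2+a_1xy+a_3y=x^3$, and

$$c_4=a_1^4-24a_1a_3,\qquad c_6=-a_1^6+36a_1^3a_3-216a_3^2,\qquad \Delta=a_3^3(a_1^3-27a_3).\tag{2.6}$$

There is an equivalence of tmf-modules $\mathrm{tmf}_1(3)\simeq\mathrm{tmf}\wedge D$, where $D$ is a finite spectrum with cells in dimensions $0,2,4,6,6,8,10,12$.

**(T5)** [10, 15, 18] The map $\sigma$ is $15$-connected. The ring $H_*(\mathrm{tmf};\mathbf F_2)$ is polynomial on generators of degrees $8,12,14,15,31,\dots$. The ring $H^*(BString;\mathbf F_2)$ is polynomial on generators of degrees $8,12,14,15,16,20,\dots$.

**(T6)** [1, 7] The torsion of $\pi_*MSU$ lies in degrees $8j+1$ and $8j+2$, and the other groups of odd degree vanish. The torsion is detected by the $KO$-characteristic numbers.

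## 3. Refinements of the generalized Witten genus

The zero section $S^0\to S^L$ and the squaring map $S^L\to S^{L^2}$ induce maps $P_\ell\to\Sigma^\infty\mathbf CP^\infty_+$. Composing with the collapse to the sphere spectrum, we obtain

$$\psi_1:P_1\to S,\qquad \psi_3:P_3\to S,\qquad\text{with }\ \psi_1^*(1)=cU,\quad \psi_3^*(1)=2U.$$

**Theorem 3.1.** *For $\ell=1,3$, the map $\sigma\wedge\psi_\ell:MString\wedge P_\ell\to\mathrm{tmf}$ induces $2W_c$ on $\pi_{4k}$. Consequently $W_c(M)\in\Lambda$ for every string$^c$ manifold $M$.*

*Proof.* In the notation of (2.4), $\psi_1$ sends $[M]$ to $N_1$, and $\psi_3$ sends $[M]$ to $2N_0$. The first claim follows from (2.5) and (T1). Hence $2W_c(M)\in I$. By (2.3) and the $q$-expansion principle, $W_c(M)\in MF$. So $W_c(M)\in\Lambda$. Q.E.D.

**Remark 3.1.** Geometrically, $\psi_1$ replaces $M$ by a codimension two submanifold dual to $c$. The map $\psi_3$ replaces $M$ by the double cover $\{v\in L:v^2=s\}$, where $s$ is a transversal section of $L^2$. Both are string manifolds with Witten genus $2W_c(M)$.

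We next ask when the factor $2$ can be removed. Let $E$ be a homotopy commutative ring spectrum with a ring map $\mathrm{tmf}\to E$. A *refinement of $W_c$ to $E$* is a map of spectra $MString\wedge P_\ell\to E$ which, for every $k$, sends each $[M]\in\pi_{4k}$ to the image of $W_c(M)$ in $\pi_{4k}E\otimes\mathbf Q$. By Theorem 3.1, refinements to $\mathrm{tmf}[\frac12]$ exist.

**Theorem 3.2.** *(i) There is no refinement of $W_c$ to $\mathrm{tmf}$ or to $\mathrm{TMF}$, for either value of $\ell$.*

*Now let $E$ be complex oriented, with $\pi_*E$ torsion-free and with formal group law $x+y+axy+\cdots$.*

*(ii) In dimension $4k$, a refinement to $E$ exists.*

*(iii) In dimension $4k+2$, a refinement to $E$ exists if and only if $2$ and $a$ generate the unit ideal of $\pi_*E$.*

For an elliptic cohomology theory, $a$ is the Hasse invariant modulo $2$. So (iii) excludes every such theory with a supersingular point in characteristic $2$.

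*Proof.* (i) The map $\mathrm{TMF}\to KO((q))$ shows that forms coming from $\pi_{12}\mathrm{TMF}$ have even $q$-expansions. By Theorem 4.1 below, whose proof does not use the present theorem, $c_6$ is a value of $W_c$ in dimensions $12$ and $14$.

For (ii) and (iii), let $z\in E^2(\mathbf CP^\infty)$ be the orientation, and put $\bar z=[-1](z)$. Rationally $z=z(c)=c+\frac a2c^2+\cdots$ and $\bar z=z(-c)$.

A class $w\in E^0(P_\ell)$ defines a map $MString\wedge P_\ell\to\mathrm{tmf}\wedge E\to E$. If $w$ has rational character $g(c)U$ with $g=\sum g_jc^j$, this map sends $[M]$ to $\sum_j g_jW(N_j)$. By (2.4) and (2.5), it is a refinement provided that

$$g(c)-g(-c)=c\quad(\ell=1),\qquad\quad g(c)+g(-c)=2\quad(\ell=3).\tag{3.1}$$

The Thom class $U_E$ has character $\frac{c}{z(c)}U$ for $\ell=1$, and $\frac{2z(c)}{z(2c)}U$ for $\ell=3$.

(ii) The formal difference of $x$ and $y$ is $x-y$ times a unit. Hence $[2](z)/(z-\bar z)$ is a power series. The class

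$$w=\frac{[2](z)}{z-\bar z}\,U_E$$

has $g(c)=2z(c)/(z(c)-z(-c))$, which satisfies (3.1).

(iii) Write the formal group law as $x+y+xyG(x,y)$. Then $u=1/z+1/\bar z=-G(z,\bar z)$ is a power series with constant term $-a$, and it is invariant under $c\mapsto-c$. Suppose that $2\alpha-\beta a=1$ with $\alpha\in\pi_0E$ and $\beta\in\pi_{-2}E$. Then $2\alpha+\beta u$ is a unit. The class

$$w=\frac{\alpha z+\beta}{2\alpha+\beta u}\,U_E$$

has $g(c)=c\,(\alpha+\beta/z)/(2\alpha+\beta u)$, which satisfies (3.1).

Conversely, restrict a refinement to $P_1$. This gives a class $(h_0+h_1z+\cdots)U_E$, for which $g_1=h_1-\frac a2h_0$. The manifold $S^2$ with $L=TS^2$ represents an element of $\pi_0P_1$ with Hurewicz image $2\beta_1$, and $W_c(S^2)=1$. Therefore $1=2g_1=2h_1-ah_0$. Q.E.D.

## 4. The image of the generalized Witten genus

### 4.1. Realization theorems

Let $\Lambda_{2k}$ be the weight $2k$ part of the group (1.1).

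**Theorem 4.1.** *(i) The values of $W_c$ on string$^c$ manifolds of dimension $4k+2$ are exactly the elements of $\Lambda_{2k}$.*

*(ii) If $4k\not\equiv48,96,144\pmod{192}$, the values of $W_c$ on string$^c$ manifolds of dimension $4k$ are exactly the elements of $\Lambda_{2k}$. In the remaining dimensions they form a subgroup of $\Lambda_{2k}$ of index at most two.*

In weight $12$ this is a sharp divisibility theorem for twisted Dirac operators.

**Corollary 4.1.** *If $M$ is a string$^c$ manifold of dimension $24$ or $26$, then*

$$\operatorname{Ind}\big(D_c\otimes(TM-V)_{\mathbf C}\big)\equiv0\pmod{12}.$$

*In each of these dimensions there is such an $M$ for which this index is $12$ and $\operatorname{Ind}D_c=0$.*

*Proof.* Write $W_c(M)=\alpha c_4^3+\beta\Delta$. The bundle $TM-V$ has rank $24$. So (2.3) gives $\operatorname{Ind}D_c=\alpha$, and the index in question is $744\alpha+\beta$. By Theorem 4.1, the pair $(\alpha,\beta)$ ranges over $\mathbf Z\times12\mathbf Z$. Q.E.D.

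The proof of Theorem 4.1 rests on two constructions. The first, in Sections 4.2 and 4.3, realizes the powers of $\Delta$ in dimension $4k+2$. The second, in Section 4.4, works in both families of dimensions.

### 4.2. A vanishing lemma and a construction of string$^c$ manifolds

We begin with a version of the Landweber–Stong argument over an arbitrary base.

**Lemma 4.1.** *Let $Y$ be a closed oriented manifold, and let $\mathcal E$ be an $SU(r)$-bundle on $Y$. If $Z'\subset Y\times\mathbf CP^{r-1}$ is the zero set of a transversal section of $\mathcal E\otimes\mathcal O(1)$, then $W(Z')=0$.*

*Proof.* Let $e_1,\dots,e_r$ be the Chern roots of $\mathcal E$. Poincaré duality and integration over $\mathbf CP^{r-1}$ give

$$W(Z')=\Big\langle\mathcal W(TY)\cdot\operatorname{Res}_{x=0}\frac{\prod_i\Phi(x+e_i)}{\Phi(x)^r}\,dx,\ [Y]\Big\rangle.$$

For complex numbers $e_i$ with sum zero, (2.1) shows that the quotient is an elliptic function of $x$. Its only possible pole is $x=0$, so the residue vanishes. Hence the residue, as a symmetric power series in the $e_i$, is divisible by $\sum e_i$. This sum is $c_1(\mathcal E)=0$. Q.E.D.

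Let $\eta\in\pi_1S$ be the class of the circle with its Lie framing.

**Proposition 4.1.** *Let $N$ be a string manifold of dimension $4k$ such that $\eta[N]$ vanishes in $\pi_{4k+1}(MSU\wedge MString)$. Then there is a string$^c$ manifold $M$ of dimension $4k+2$ with $2W_c(M)=W(N)$.*

*Proof.* The hypothesis provides the following data:

- a compact manifold $Y$ with $\partial Y=N\times S^1$;
- an $SU(r)$-bundle $\mathcal E$ on $Y$, trivialized over a collar of $\partial Y$;
- a string structure on $TY-\mathcal E$, whose restriction to $\partial Y$ is the product of the structure of $N$ with the Lie framing.

On $Y\times\mathbf CP^r$, let $L=\mathcal O(1)$, and let $z_0,\dots,z_r$ be the homogeneous coordinates. Choose a section $s$ of $\mathcal E\otimes L$ which equals $(z_1,\dots,z_r)$ over the collar. We require that both $s$ and its restriction to $\{z_0=0\}$ be transversal to zero. Put $Z=s^{-1}(0)$.

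Over the collar, $Z$ is the product of the collar with the point $[1:0:\cdots:0]$. So $\partial Z=N\times S^1$, and $z_0$ trivializes $L$ there.

Stably, $TZ\cong TY+(r+1)L-\mathcal E\otimes L$. Therefore

$$TZ-L\cong(TY-\mathcal E)+(\mathcal E-\mathbf C^r)\otimes(\mathbf C-L).$$

The last term is pulled back from $BSU(r)\wedge\mathbf CP^r$. This space is $5$-connected, so the term has a string structure. On $\partial Z$ that structure is pulled back from a point. Thus $TZ-L$ has a string structure extending the given one on $N\times S^1$.

On $N\times D^2$, let $L$ be the pullback of $TD^2$, trivialized along the boundary by the outward normal. Then $T(N\times D^2)-L\cong TN$ is string, and this structure also restricts to the product with the Lie framing. Gluing gives a closed string$^c$ manifold

$$M=Z\cup_{N\times S^1}-(N\times D^2).$$

The section $z_0$ on $Z$ and the radial vector field on $D^2$ combine to a transversal section of $L$ over $M$. Its zero set is the disjoint union of $Z'=Z\cap\{z_0=0\}$ and $N\times\{0\}$. By (2.2) and Poincaré duality,

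$$2W_c(M)=W(Z')\pm W(N).$$

Extend $\mathcal E$ trivially over the closed manifold $\widehat Y=Y\cup(N\times D^2)$, and extend $s$ by $(z_1,\dots,z_r)$. This adds no zeros on $\{z_0=0\}$. So $Z'$ is the zero set of a transversal section on $\widehat Y\times\mathbf CP^{r-1}$, and $W(Z')=0$ by Lemma 4.1. Replacing $[M]$ by its negative if necessary completes the proof. Q.E.D.

### 4.3. Powers of the discriminant

In Sections 4.3 and 4.4, all spectra and groups are localized at $2$.

Let $B$ be as in (T3). The map $\pi_*B\otimes\mathbf Q\to MF\otimes\mathbf Q$ is surjective, and the two sides have the same Poincaré series. So it is an isomorphism. The module $MU_*B$ is free over $MU_*$, because $B$ has only even cells. Through the Hurewicz map we regard $MF$ as a subring of $MU_*B\otimes\mathbf Q$.

**Lemma 4.2.** *The form $\Delta$ lies in $MU_*B$.*

*Proof.* By (T2) and (T3), both $c_4$ and $c_4\Delta$ lie in $MU_*B$.

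The ring $MU_*B/2$ has no zero divisors. Indeed, the graded ring associated to its Atiyah–Hirzebruch filtration is the polynomial ring $(MU_*/2)\otimes H_*(B;\mathbf F_2)$.

The element $c_4$ is nonzero in this ring. To see this, use the map $MU\wedge B\to KU$ given by the Todd and $\widehat A$ orientations. It sends $c_4$ to a generator of $\pi_8KU$, since $c_4$ has constant term $1$.

Let $t\geq0$ be minimal with $2^t\Delta\in MU_*B$. If $t>0$, then $2^t\Delta$ is nonzero modulo $2$, while its product with $c_4$ is $2^t(c_4\Delta)\equiv0$. This is impossible, so $t=0$. Q.E.D.

**Proposition 4.2.** *If $8\nmid m$, then an odd multiple of $\frac{12}{\gcd(12,m)}\Delta^m$ is a value of $W_c$ in dimension $24m+2$.*

*Proof.* The integer $d=24/\gcd(24,m)$ is even, and $d/2=12/\gcd(12,m)$. By (T2) and (T3), there is $N\in\pi_{24m}B$ with $W(N)=d\Delta^m$. By Lemma 4.2, its image in $MU_*B$ is divisible by $2$.

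The cells of $B$ lie in degrees divisible by $4$, and $\pi_{4j-1}MSU=0$ by (T6). Hence the Atiyah–Hirzebruch spectral sequence for $MSU_*B$ collapses. So $MSU_*B$ is free over $MSU_*$ on classes $b_i$ of degrees divisible by $4$, and the images of the $b_i$ form a basis of $MU_*B$.

Write the image of $N$ in $MSU_*B$ as $\sum n_ib_i$. Each $n_i$ is divisible by $2$ in $MU_*$. We claim that $\eta n_i=0$.

If $|n_i|\equiv4\pmod8$, then $\eta n_i$ lies in a zero group by (T6). If $|n_i|\equiv0\pmod8$, the $KO$-characteristic numbers of $n_i$ are integers which equal $K$-theory characteristic numbers of its image in $MU_*$. They are therefore even. So all $KO$-characteristic numbers of $\eta n_i$ vanish, and $\eta n_i=0$ by (T6).

It follows that $\eta N=0$ in $\pi_*(MSU\wedge MString)$. An odd multiple of the image of $N$ is represented by a string manifold. Since $2\eta=0$, this manifold satisfies the hypothesis of Proposition 4.1 integrally. That proposition gives the result. Q.E.D.

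### 4.4. Transfers from level three

Write $R=MString$ and $T=\mathrm{tmf}_1(3)\simeq\mathrm{tmf}\wedge D$. Since $T$ is a dualizable commutative tmf-algebra, it has a trace map of tmf-modules $\operatorname{tr}:T\to\mathrm{tmf}$. Rationally this is the trace of the free rank $8$ extension $\mathbf Q[c_4,c_6]\subset\mathbf Q[a_1,a_3]$.

**Lemma 4.3.** *One has $\operatorname{tr}(1)=8$ and $\operatorname{tr}(a_3^2)=\frac2{27}c_6$.*

*Proof.* The first formula is clear. Put $t=a_1^2$. From (2.6) we get

$$216a_3^2=\tfrac12t^3-\tfrac32c_4t-c_6,\qquad t^4-6c_4t^2-8c_6t-3c_4^2=0.$$

The element $a_1$ generates the extension of fraction fields. So each root of the quartic occurs twice among the eight conjugates of $t$. Newton's identities give $\operatorname{tr}(t)=0$ and $\operatorname{tr}(t^3)=48c_6$. Hence $216\operatorname{tr}(a_3^2)=24c_6-8c_6=16c_6$. Q.E.D.

We now lift the relevant maps from tmf to $R$. This is possible because they are determined in low degrees.

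**Lemma 4.4.** *There are maps of $R$-modules*

$$\alpha_1:\Sigma^2R\wedge D\to R\wedge D,\qquad \alpha_3:\Sigma^6R\wedge D\to R\wedge D,\qquad \rho:R\wedge D\to R,$$

*which are compatible under $\sigma$ with multiplication by $a_1$, multiplication by $a_3$, and $\operatorname{tr}$, respectively.*

*Proof.* Let $F$ be the fibre of $\sigma$. By (T5), the ring map $\sigma$ is surjective on mod $2$ homology through degree $30$. Comparing dimensions, we find that in degrees at most $19$ the group $H_*(F;\mathbf F_2)$ is a single $\mathbf F_2$ in degree $16$.

So $F$ is $15$-connected, and there is a map $S^{16}\to F$ which is an isomorphism on homotopy groups through degree $18$. In particular,

$$\pi_{17}(F\wedge D)\cong\pi_1D\cong\pi_1T=0.$$

Thus $\pi_j(F\wedge D)=0$ for all odd $j\le17$.

The three tmf-module maps are determined by their restrict ions $\Sigma^2D\to\mathrm{tmf}\wedge D$, $\Sigma^6D\to\mathrm{tmf}\wedge D$ and $D\to\mathrm{tmf}$. The sources have only even cells, of dimension at most $18$. The obstructions to lifting through $\sigma$ therefore lie in homotopy groups of $F\wedge D$ or of $F$ of odd degree at most $17$, and these vanish. Choose lifts and extend them $R$-linearly. Q.E.D.

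**Proposition 4.3.** *Let $\ell\in\{1,3\}$. For every homogeneous $f\in\mathbf Z_{(2)}[a_1,a_3]$, the modular form $\operatorname{tr}(a_3f)$ lies in the image of*

$$(\sigma\wedge\psi_\ell)_*:\pi_*(R\wedge P_\ell)\to MF_{(2)}.$$

*Proof.* The module $T_*(P_\ell)$ is free, with basis dual to the classes $z^jU_T$. In $T$-cohomology one has $\psi_1^*(1)=zU_T$ and $\psi_3^*(1)=([2](z)/z)\,U_T$. So the image of $(\psi_\ell)_*:T_*(P_\ell)\to T_*$ is the ideal generated by the coefficients of $z$ if $\ell=1$, and by those of $[2](z)$ if $\ell=3$.

The second ideal is independent of the coordinate. In the usual Weierstrass coordinate [16, Chapter IV],

$$[2](z)=2z-a_1z^2-7a_3z^4+\cdots.$$

In both cases we therefore find $x\in\pi_6(\mathrm{tmf}\wedge D\wedge P_\ell)$ with $(\psi_\ell)_*x=a_3$. Since $F\wedge D\wedge P_\ell$ is $13$-connected, $x$ lifts to some $\tilde x\in\pi_6(R\wedge D\wedge P_\ell)$.

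By linearity we may assume that $f=a_1^ia_3^j$. Put

$$y=\big((\rho\circ\alpha_1^i\circ\alpha_3^j)\wedge P_\ell\big)_*\tilde x\in\pi_*(R\wedge P_\ell).$$

The maps of Lemma 4.4 do not involve the factor $P_\ell$, so they commute with $\psi_\ell$. Hence $(\sigma\wedge\psi_\ell)_*y=\operatorname{tr}(fa_3)$. Q.E.D.

### 4.5. Proof of Theorem 4.1

We return to integral coefficients. Fix $k$ and $\ell$, and let $J$ be the group of values of $W_c$ on $\pi_{4k}(MString\wedge P_\ell)$. By Theorem 3.1, $J\subset\Lambda_{2k}$.

Let $N$ be a string manifold of dimension $4k$. With $L$ trivial we have $W_c(N)=W(N)$. With $L=TS^2$ we have $W_c(N\times S^2)=W(N)$. So (T3) gives $I_{2k}\subset J$.

By (T2), $\Lambda/I$ is an $\mathbf F_2$-vector space with basis

$$c_4^ic_6\Delta^m\quad(i,m\ge0),\qquad\quad\frac{12}{\gcd(12,m)}\Delta^m\quad(8\nmid m).\tag{4.1}$$

Hence an element of (4.1) lies in $J$ as soon as some odd multiple of it does.

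By Lemma 4.3,

$$\operatorname{tr}(a_3^2c_4^i\Delta^m)=\tfrac{2}{27}c_4^ic_6\Delta^m,\qquad \operatorname{tr}(\Delta^m)=8\Delta^m.$$

By (2.6), $a_3$ divides $\Delta$. So Proposition 4.3 and Theorem 3.1 show, for both values of $\ell$, that odd multiples of $c_4^ic_6\Delta^m$ and of $4\Delta^m$ ($m\ge1$) are values of $W_c$. This accounts for every element of (4.1), except those of the second kind with $m\equiv2,4,6\pmod8$.

There is at most one such element of weight $2k$. It exists only when $4k=24m\equiv48,96,144\pmod{192}$. This proves (ii). For $\ell=1$, Proposition 4.2 supplies the remaining elements, which proves (i). Q.E.D.

## References

[1] D. W. Anderson, E. H. Brown and F. P. Peterson, SU-cobordism, KO-characteristic numbers, and the Kervaire invariant. *Ann. of Math.* 83 (1966), 54–67.

[2] M. Ando, M. J. Hopkins and C. Rezk, Multiplicative orientations of KO-theory and of the spectrum of topological modular forms. Preprint, 2010.

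[3] T. Bauer and L. Meier, Topological Jacobi forms. Preprint, 2025.

[4] R. R. Bruner and J. Rognes, *The Adams Spectral Sequence for Topological Modular Forms*. Math. Surveys Monogr. 253, Amer. Math. Soc., 2021.

[5] Q. Chen and F. Han, Witten genus and string complete intersections. arXiv:math/0612055.

[6] Q. Chen, F. Han and W. Zhang, Generalized Witten genus and vanishing theorems. *J. Differential Geom.* 88 (2011), 1–40; arXiv:1003.2325.

[7] P. E. Conner and E. E. Floyd, *Torsion in SU-Bordism*. Mem. Amer. Math. Soc. 60, 1966.

[8] S. K. Devalapurkar, The Ando–Hopkins–Rezk orientation is surjective. arXiv:1911.10534.

[9] H. Duan, F. Han and R. Huang, String$^c$ structures and modular invariants. arXiv:1905.02093.

[10] M. A. Hill, The String bordism of $BE_8$ and $BE_8\times BE_8$ through dimension 14. *Illinois J. Math.* 53 (2009), 183–196.

[11] F. Hirzebruch, T. Berger and R. Jung, *Manifolds and Modular Forms*. Vieweg, 1992.

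[12] M. J. Hopkins, Algebraic topology and modular forms. *Proc. ICM (Beijing, 2002)*, Vol. I, 291–317.

[13] T. Lawson and N. Naumann, Strictly commutative realizations of diagrams over the Steenrod algebra and topological modular forms at the prime 2. *Int. Math. Res. Not.* 2014, 2773–2813.

[14] Y.-H. Lin and M. Yamashita, Topological elliptic genera I: the mathematical foundation. arXiv:2412.02298.

[15] A. Mathew, The homology of tmf. *Homology Homotopy Appl.* 18 (2016), no. 2, 1–29.

[16] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed. Springer, 2009.

[17] S. Stolz, A conjecture concerning positive Ricci curvature and the Witten genus. *Math. Ann.* 304 (1996), 785–800.

[18] R. E. Stong, Determination of $H^*(BO(k,\dots,\infty),Z_2)$ and $H^*(BU(k,\dots,\infty),Z_2)$. *Trans. Amer. Math. Soc.* 107 (1963), 526–544.

[19] Y. Tachikawa, M. Yamashita and K. Yonekura, Remarks on mod-2 elliptic genus. arXiv:2302.07548.

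[20] E. Witten, The index of the Dirac operator in loop space. In *Elliptic Curves and Modular Forms in Algebraic Topology*, Lecture Notes in Math. 1326, Springer, 1988, 161–181.
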